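# From profile swap distance to profile swap regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arunachaleswaran, Collina, Mansour, Mohri, Schneider and Sivan introduced profile swap regret, showed that it characterizes non-manipulability in polytope games, and gave an efficient learner with an $O(\sqrt T)$ guarantee. Their theorem and its successors bound a surrogate, the profile swap *distance*. Converting distance to regret can cost a factor exponential in the size of the game.

We give a polynomial-time learner that keeps the $O(\sqrt T)$ distance bound and has profile swap regret $\mathrm{poly}(\text{size})\sqrt T$. In Bayesian games we obtain $\tilde O(\sqrt{d_Ld_OT})$, which is optimal up to a logarithm when the two dimensions are comparable. For arbitrary polytopes, we show that no bound $\mathrm{poly}(d_L,d_O)\,T^{1-c}$ is possible. We also answer the authors' question about game-agnostic learners, and prove an exponential lower bound for polytope swap regret.

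## 1. Introduction

### 1.1 Setting

In each of $T\ge2$ rounds, a learner picks $x_t$ from a polytope $X\subset\mathbb R^{d_L}$ and an optimizer picks $y_t$ from a polytope $Y\subset\mathbb R^{d_O}$. As in [1], each polytope lies in an affine hyperplane missing the origin. We may assume that each spans its ambient space.

A *form* is a bilinear function of $(x,y)$. The forms make up a space of dimension $D=d_Ld_O$, and they include all bi-affine functions on $X\times Y$. Inequalities involving forms are pointwise on $X\times Y$. The learner's utility is a form $u$ with $0\le u\le1$. Put
$$\mathrm{Reg}(x,y)=\max_{z\in X}u(z,y)-u(x,y),$$
and call $(x,y)$ a *best-response pair* if $\mathrm{Reg}(x,y)=0$.

The *profile* of play is $\phi=\frac1T\sum_t x_t\otimes y_t$. Minimizing over all convex decompositions $\phi=\sum_j\lambda_j\,x_{(j)}\otimes y_{(j)}$ with $(x_{(j)},y_{(j)})\in X\times Y$, define
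$$\mathrm{PSR}=T\min\sum_j\lambda_j\mathrm{Reg}(x_{(j)},y_{(j)}),\qquad \mathrm{Def}=T\min\sum_j\lambda_j\mathbf 1[\mathrm{Reg}(x_{(j)},y_{(j)})>0].$$
The first quantity is the *profile swap regret* of [1]. It lies between linear swap regret and polytope swap regret [1, Theorem 8].

We call the second quantity the *defect*. It counts the mass not explained by exact best responses, so $\mathrm{PSR}\le\mathrm{Def}$. It also controls manipulation. For an optimizer utility $v$, let $\mathrm{Stack}(v)$ be its Stackelberg value, the maximum of $v$ over best-response pairs. Directly from the definition,
$$\sum_t v(x_t,y_t)-T\,\mathrm{Stack}(v)\le\big(\max v-\mathrm{Stack}(v)\big)\cdot\mathrm{Def}.$$

Finally, the *profile swap distance* $\mathrm{Dist}$ is $T$ times the Euclidean distance from $\phi$ to the convex hull of the tensors of best-response pairs. Statements about $\mathrm{Dist}$ assume that $X$ and $Y$ are scaled into unit balls.

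### 1.2 Best previous results

The main algorithmic theorem of [1] (Theorem 21) gives $\mathrm{Dist}=O(\sqrt T)$ in polynomial time. Anagnostides, Farina, Fishelson, Luo and Schneider [2] obtain $\mathrm{Dist}\le2\sqrt T$ with the simpler algorithm of Bernstein and Shimkin [3]. They also determine the worst-case rate $\Theta(d\sqrt T)$ of linear swap regret. Fishelson and Mohri [4] likewise treat profile swap regret through the distance.

For $\mathrm{PSR}$ itself, the known bounds are:

- $C\sqrt T$ with a game-dependent constant $C$, by converting the distance bound;
- $O(\sqrt{VT\log V})$, where $V$ is the possibly exponential number of vertices of $X$ [5, 6];
- $\varepsilon T$ after a number of rounds exponential in $1/\varepsilon$ [7].

The conversion factor can be exponential in the encoding length, even in constant dimension. Omitting constant coordinates, take
$$X=\mathrm{conv}\{(\pm1,0),(\pm\varepsilon,1)\},\qquad Y=[-1,1],\qquad u=(2+x_2+2x_1y)/4,$$
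with $0<\varepsilon\le1/4$. Let $\phi$ be the equal mixture of $((\varepsilon,1),1)$ and $((-\varepsilon,1),-1)$. It is within $\varepsilon$ of the best-response pair $((0,1),0)$. In any decomposition of $\phi$, the average of $x$ weighted by $1\pm y$ is the vertex $(\pm\varepsilon,1)$. This forces the given decomposition, so $\mathrm{PSR}=T(1-2\varepsilon)/4$.

A learner is *game-agnostic* if it knows only $X$ and $T$, and observes only the reward functions $u(\cdot,y_t)$. The worst-case $\mathrm{PSR}$ of such a learner over all games equals its polytope swap regret [1, Section 5]. That section asks whether $\mathrm{PSR}$ can be bounded game-agnostically when the optimizer has at most $n$ actions. Mansour, Mohri, Schneider and Sivan [6] raised the question of minimizing polytope swap regret efficiently.

The closest known lower bound is $\exp(\Omega(\min\{d^{1/14},\varepsilon^{-1/6}\}))$ rounds for average regret $\varepsilon$ in extensive-form games [8]. It concerns the larger normal-form swap regret, so it does not settle either question.

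### 1.3 New results

**Theorem 1 (main).** *Given linear optimization oracles for $X$ and $Y$, there are randomized learners with the following guarantees. They hold with probability at least $1-\delta$ against every adaptive optimizer.*

*(a) Suppose that $u$ and each vertex of $X$ and $Y$ are rational with encoding length at most $L$. In time $\mathrm{poly}(L,T,1/\delta)$, one learner simultaneously achieves*
$$\mathrm{PSR}\le\mathrm{Def}\le\mathrm{poly}(L)\sqrt T\qquad\text{and}\qquad\mathrm{Dist}\le3\sqrt T.$$

*(b) Suppose that $Y$ is a sequence-form polytope with $m$ sequences and depth $k\ge1$, and that $X$ and $u$ are arbitrary. In time $\mathrm{poly}(d_L,m,T,1/\delta)$, one can achieve*
$$\mathrm{PSR}=O\Big(\sqrt{k\,d_Ld_O\,T\log(md_LT)}\Big).$$
*In Bayesian games, where $Y$ is a product of simplices, this is $O\big(\sqrt{d_Ld_OT\log(d_Ld_OT)}\big)$.*

The implied constants in our results are absolute. Time counts arithmetic operations and oracle calls. For rational polytopes, linear optimization oracles are equivalent to the separation oracles used in [1]; see [9].

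The Bayesian bound is optimal up to its logarithm when $d_L,d_O=\Theta(d)$ and $T=\Omega(d^4)$. In that regime, [2, Theorem 1.2] forces linear swap regret $\Omega(d\sqrt T)$ on the product $B_1\times B_\infty$ of an $\ell_1$ ball and a cube. The losses there lie in $B_\infty\times B_1$, an affine image of a product of simplices of total dimension $O(d)$.

Section 4 of [1] aims for a bound $\mathrm{poly}(d_L,d_O)\sqrt T$ in all polytope games. For regret, as opposed to distance, this is impossible. Some additional hypothesis, such as those in Theorem 1, is therefore necessary.

**Theorem 2.** *For every $T$ there is a polytope game with $d_L,d_O=O(\log^5T)$ and an oblivious optimizer against which every learner has $\mathbb E\,\mathrm{PSR}=\Omega(T/\log^2T)$. The learner may know the game and observe every $y_t$.*

The next theorem answers the question from [1, Section 5].

**Theorem 3.** *For every $X$ and $T$ there is a single deterministic game-agnostic learner such that, in every game where $Y$ has $m$ facets,*
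$$\mathrm{PSR}=O\Big(\sqrt{d_O(d_L+m-d_O)\,T\log T}\Big).$$
*The same learner has $\mathrm{PSR}=O(\sqrt{n\,d_LT\log T})$ in every game where $Y$ has at most $n$ vertices.*

**Theorem 4.** *Let $X=[-1,1]^d$ with $d\ge C\log^5T$, where $C$ is an absolute constant. For every game-agnostic learner, possibly randomized, there are games with $Y=\Delta_T$ in which, respectively:*

*(a) the expected $\mathrm{PSR}$, and hence the expected polytope swap regret, is $\Omega(T/\log^2T)$;*

*(b) an optimizer with utility $v$ in $[-1,1]$ earns $T\,\mathrm{Stack}(v)+\Omega(T/\log T)$ in expectation.*

Thus average polytope swap regret $\varepsilon$ requires $\exp(\Omega(\min\{d^{1/5},\varepsilon^{-1/2}\}))$ rounds, already for a Bayesian learner with $d$ types and two actions. Taking $n=T$ also shows that the exponent of $n$ in Theorem 3 cannot be lowered.

Theorem 3 is information-theoretic: its learner is not computationally efficient. The dimension-free distance bound is claimed only in Theorem 1(a).

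## 2. Preliminaries

Write $S(h)=\sum_t h(x_t,y_t)$, and let
$$\mathcal H=\{h:\ h\le1,\text{ and }h\le0\text{ on best-response pairs}\},\qquad\mathcal H_\kappa=\{h\in\mathcal H:h\ge-\kappa\}.$$

**Lemma 5.** $\mathrm{PSR}=\sup\{S(h):h\le\mathrm{Reg}\}$ *and* $\mathrm{Def}=\sup\{S(h):h\in\mathcal H\}$.

*Proof.* Let $f$ be $\mathrm{Reg}$ or $\mathbf 1[\mathrm{Reg}>0]$. Both are lower semicontinuous, so
$$C_f=\mathrm{conv}\{(x\otimes y,a):f(x,y)\le a\le1\}$$
is compact. Hence $\psi\mapsto\min\{a:(\psi,a)\in C_f\}$ is a closed convex function, and it is the supremum of its affine minorants. These minorants are exactly the forms $h\le f$. ∎

We use *2-barycentric spanners*. These are bases $x^1,\dots,x^{d_L}\in X$ and $y^1,\dots,y^{d_O}\in Y$ in which all points of the respective sets have coordinates in $[-2,2]$. They can be found with polynomially many linear optimizations [10]. Put $x_0=\frac1{d_L}\sum_ix^i$. We give a form $h$ the coordinates $h_{ij}=h(x^i,y^j)$, so that
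$$\max_{X\times Y}|h|\le4D\max_{i,j}|h_{ij}|.\tag{1}$$

## 3. A learner for one-sided tests

The forms in Lemma 5 are bounded above but can be very negative. A distance bound controls $S(h)$ for $h\in\mathcal H_\kappa$ at a cost linear in $\kappa$. We make that cost logarithmic.

**Proposition 6.** *Let $\kappa\ge1$ and $\Lambda=D\ln(16\kappa D)$. Either of the following can be achieved with probability $1-\delta$ in time $\mathrm{poly}(D,T,\log\kappa,1/\delta)$:*

*(i) $S(h)\le O(\sqrt{\Lambda T})$ for all $h\in\mathcal H_\kappa$;*

*(ii) $S(h)\le O(\Lambda\sqrt T)$ for all $h\in\mathcal H_\kappa$, together with $\mathrm{Dist}\le3\sqrt T$.*

The algorithm combines the response step of [2, 3] with continuous exponential weights [11]. We clip the gains from above, which preserves log-concavity. Log-concavity then substitutes for a lower bound on the gains.

**Lemma 7.** *Let $0<\eta\le1/100$. Let $Z$ be a log-concave or constant random variable with standard deviation $\sigma$ and mean $\mu\le\eta(1+\sigma)$. Then*
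$$\mathbb E\,e^{\eta\min(Z,1)}\le1+C_0\eta^2,\qquad C_0=11000.$$

*Proof.* We use $e^a\le1+a+a^2$ for $a\le1$.

Suppose that $\sigma\ge100$. A log-concave variable satisfies $\Pr(Z\le\mu)\ge1/e$ and has density at most $1/\sigma$ [12]. Therefore
$$\Pr(Z\le-4)\ge1/e-\max(\mu+4,0)/\sigma>0.3.$$
The expectation is then at most $0.7e^\eta+0.3e^{-4\eta}\le1-0.5\eta+5.5\eta^2\le1$.

Suppose that $\sigma<100$. Shifting $Z$ upward only increases the expectation, so assume $\mu=101\eta$. For every real $z$ we have $e^{\eta\min(z,1)}\le1+\eta z+\eta^2z^2$. The expectation is at most $1+101\eta^2+\eta^2(10^4+2)$. ∎

### The algorithm

The parameters are $\eta>0$ and $\gamma\ge0$. In each round the learner also constructs a best-response pair $(\hat x_t,\hat y_t)$. Define
$$Z_t(h)=h(x_t,y_t)-h(\hat x_t,\hat y_t),\qquad U_t=\sum_{s\le t}(x_s\otimes y_s-\hat x_s\otimes\hat y_s).$$
We regard $U_t$ as the form $(x,y)\mapsto\langle U_t,x\otimes y\rangle$. Let $K=[-\kappa,\kappa]^D$ in the coordinates $h_{ij}$, and put
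$$w_t(h)=\exp\Big(\eta\sum_{s\le t}\min(Z_s(h),1)\Big).$$
Let $p_t$ be the density on $K$ proportional to $w_{t-1}$. It is log-concave. In round $t$:

1. Compute an approximate mean $c_t$ of $p_t$, such that $|Z(c_t)-\mathbb E_{p_t}Z|\le\eta\,\mathrm{sd}_{p_t}(Z)$ for every linear functional $Z$.
2. For $f=c_t+\gamma U_{t-1}$, find $x_t\in X$ and $\hat y_t\in Y$ with $\max_yf(x_t,y)\le\min_xf(x,\hat y_t)+\eta$.
3. Let $\hat x_t$ be a best response to $\hat y_t$ under $u$. Play $x_t$ and observe $y_t$.

**Running time.** Step 2 is a bilinear zero-sum game, which the ellipsoid method solves in the stated time [9]. Step 3 is one oracle call.

For Step 1 we use the sampler of Lovász and Vempala [12]. It takes a log-concave function that is supported in a ball of radius $R$ and is within a constant factor of its maximum on a known ball of radius $r$. It samples to total variation error $\delta'$ in time $\mathrm{poly}(D,\log(R/r),1/\delta')$. Here a maximizer of $\ln w_{t-1}$ on $K$ is found by linear programming, and by (1), $\ln w_{t-1}$ is $8DT$-Lipschitz in the maximum norm. So we can take $R/r=\mathrm{poly}(\kappa,D,T)$.

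The average of $N$ exact samples has expected squared error $D/N$ in the inverse-covariance norm of $p_t$. Take $N=\lceil2DT/(\eta^2\delta)\rceil$ and $\delta'=\delta/(2NT)$. By Markov's inequality and a union bound, Step 1 succeeds in all rounds with probability at least $1-\delta$. The analysis below is deterministic on this event.

### Analysis

Let $W_t$ be the average of $w_t$ over $K$, so that $W_0=1$. Put $\Delta_t=\ln(W_t/W_{t-1})$.

**Lower bound on $W_t$.** Fix $h\in\mathcal H_\kappa$, and let $\xi$ be uniform on $Q=[-\frac1{16D},\frac1{16D}]^D$. The set $h/2+Q$ lies in $K$ and has relative volume $e^{-\Lambda}$. By (1), $|Z_s(\xi)|\le1/2$. Since $h(\hat x_s,\hat y_s)\le0$ and $h(x_s,y_s)\le1$,
$$\min\big(Z_s(h/2+\xi),1\big)\ge\tfrac12h(x_s,y_s)+Z_s(\xi).$$
Each $Z_s(\xi)$ has mean zero, so Jensen's inequality gives
$$\ln W_t\ge\frac\eta2\sum_{s\le t}h(x_s,y_s)-\Lambda.\tag{2}$$
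Taking $h=0$ shows that $\ln W_t\ge-\Lambda$.

**One round.** Put $e_t=Z_t(U_{t-1})$, $a_t=-\gamma e_t$ and $a_t^-=\max(-a_t,0)$. Step 2 gives $Z_t(c_t+\gamma U_{t-1})\le\eta$. By Step 1, under $p_t$ the variable $Z_t$ has mean at most $a_t+\eta(1+\mathrm{sd}(Z_t))$. It is log-concave or constant.

With $b=1+a_t^-$ we have
$$\min(Z_t,1)\le a_t+b\min\big((Z_t-a_t)/b,\,1\big).$$
Applying Lemma 7 to $(Z_t-a_t)/b$ with parameter $\eta b$ yields
$$\Delta_t\le\eta a_t+C_0\eta^2(1+a_t^-)^2\qquad\text{whenever }\eta(1+a_t^-)\le1/100.\tag{3}$$

**Proof of (i).** Take $\gamma=0$ and $\eta=\sqrt{\Lambda/T}$. If $\eta>1/100$, the trivial bound $S(h)\le T$ suffices. Otherwise (3) gives $\ln W_T\le C_0\Lambda$, and (2) gives $S(h)\le2(C_0+1)\sqrt{\Lambda T}$.

**Proof of (ii).** Put $c=1/(35C_0)$. If $\Lambda>c\sqrt T$, run the algorithm of [2], which has $\mathrm{Dist}\le2\sqrt T$, and use $S(h)\le T\le\Lambda\sqrt T/c$. Otherwise take
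$$\eta=c/\sqrt T,\qquad\gamma=\Lambda/(\eta T),$$
and note that $\Lambda\le\eta T$.

We show by induction that $\|U_t\|_2\le3\sqrt T$. Assume this at all earlier times. The increments of $U$ have norm at most 2, so $|e_s|\le6\sqrt T$ for $s\le t$. Hence
$$\eta(1+a_s^-)\le7\Lambda/\sqrt T\le7c\le1/100.$$
With $\theta=7C_0\Lambda/\sqrt T\le1/5$, inequality (3) becomes
$$\Delta_s\le\eta a_s+\theta\eta(1+a_s^-).\tag{4}$$

Clipping also gives $\Delta_s\le\eta$. Using this when $a_s\ge0$ and (4) when $a_s<0$, we get $\Delta_s\le\eta-\eta a_s^-/2$. Since $\ln W_t\ge-\Lambda\ge-\eta T$, it follows that $\sum_{s\le t}a_s^-\le4T$. Summing (4) now gives
$$\ln W_t\le-\frac\Lambda T\sum_{s\le t}e_s+5\theta\eta T=-\frac\Lambda T\sum_{s\le t}e_s+\Lambda.\tag{5}$$
Together with $\ln W_t\ge-\Lambda$, this shows $\sum_{s\le t}e_s\le2T$. Therefore
$$\|U_t\|_2^2=2\sum_{s\le t}e_s+\sum_{s\le t}\|U_s-U_{s-1}\|_2^2\le8T.$$
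This completes the induction, and $\mathrm{Dist}\le\|U_T\|_2\le3\sqrt T$.

The same identity shows that $\sum_{s\le T}e_s\ge-2T$. So (5) gives $\ln W_T\le3\Lambda$, and (2) gives $S(h)\le8\Lambda/\eta$. ∎

**Remark.** For an affine map $\psi:X\to X$, the form $u(\psi(x),y)-u(x,y)$ lies in $\mathcal H_1$. So (i) gives linear swap regret $O(d\sqrt{T\log d})$ in polynomial time when $d_L,d_O=O(d)$. The $O(d\sqrt T)$ algorithm of [2] needs a John ellipsoid, which cannot be computed efficiently from oracles, and [2] asks whether this limitation can be removed. Proposition 6 removes it at the cost of a factor $\sqrt{\log d}$.

## 4. Proof of Theorem 1

### Part (a)

For a vertex $v$ of $X$, let $Y_v$ be the polytope of all $y\in Y$ to which $v$ is a best response. Best-response sets are faces of $X$. Hence $\mathcal H$ is the polyhedron defined by:

- $h(v,w)\le1$ for all vertices $v$ of $X$ and $w$ of $Y$;
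- $h(v,w)\le0$ for all vertices $v$ of $X$ and $w$ of $Y_v$.

The encoding lengths of the individual vertices and individual inequalities of a rational polyhedron are polynomially related [9, Section 6.2]. So these inequalities, and the vertices of $\mathcal H$, have encoding length $\mathrm{poly}(L)$.

The tensors $v\otimes w$ span, so $\mathcal H$ contains no line. Since $S\le T$ on $\mathcal H$, the maximum of $S$ is attained at a vertex. By Lemma 5, $\mathrm{Def}=\max_{h\in\mathcal H_\kappa}S(h)$ for some $\kappa=2^{\mathrm{poly}(L)}$ depending only on $L$. Apply Proposition 6(ii). ∎

### Part (b)

The $m$ sequences form a rooted tree of depth $k$. The children of each sequence are partitioned into information sets. Writing $p(\cdot)$ for the parent,
$$Y=\Big\{y\ge0:\ y_\emptyset=1,\ \ \sum_{\sigma\in J}y_\sigma=y_{p(J)}\text{ for every information set }J\Big\}.$$
A nonnegative vector satisfying the flow equations equals its root coordinate times a point of $Y$.

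Set $\tau=1/(4md_LT^2)$ and $\kappa=\tau^{-k-1}$. Run Proposition 6(i), but play $(1-1/T)x_t+x_0/T$. Let $S$ now refer to the actions actually played. The bound for $\mathcal H_\kappa$ increases by at most 1.

By Lemma 5, it suffices to show that for every $h\le\mathrm{Reg}$ with $S(h)\ge0$, there is $h'\in\mathcal H_\kappa$ with $S(h')\ge S(h)-1$.

Let $g=1-h\ge0$ and $\bar y=\frac1T\sum_ty_t$. The mixing gives $g(x_0,\bar y)\le S(g)\le T$. By the spanner property,
$$g(x,\bar y)\le2d_LT\qquad\text{for all }x\in X.\tag{6}$$

We now reroute the optimizer's rarely used moves. Call the root *good*. Call $\sigma$ good if its parent is good and $\bar y_\sigma\ge\tau\bar y_{p(\sigma)}$. Good sequences have $\bar y_\sigma\ge\tau^k$. Call $\sigma$ an *exit* if its parent is good but it is not.

Let $y^{\rm good}$ be $y$ restricted to the good sequences. Let $\bar y^J$ be $\bar y$ restricted to $J$ and its descendants, and let $J(\sigma)$ be the information set containing $\sigma$. Define the linear maps
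$$Py=y^{\rm good}+\sum_{\text{exits }\sigma}\frac{y_\sigma}{\bar y_{p(\sigma)}}\,\bar y^{J(\sigma)},\qquad\beta(y)=\sum_{\text{exits }\sigma}\frac{y_\sigma}{\bar y_{p(\sigma)}}.$$

Let $y\in Y$. At an information set $J$, the flow deficit of $y^{\rm good}$ is the mass of $y$ on the exits in $J$. The vector $\bar y^J$ satisfies every flow equation except the one at $J$, where it has surplus $\bar y_{p(J)}$. Hence $Py\in Y$. Moreover, with vector inequalities read coordinatewise,
$$Py\le y+\beta(y)\bar y,\qquad Py\le m\tau^{-k}\bar y,\qquad 0\le\beta(y)\le m\tau^{-k},\qquad\beta(\bar y)\le m\tau.$$

The first inequality gives $Py=y+\beta(y)(\bar y-y')$ for some $y'\in Y$. With (6), this implies
$$\mathrm{Reg}(x,Py)\le\mathrm{Reg}(x,y)+2\beta(y),\qquad g(x,Py)\le g(x,y)+2d_LT\beta(y).$$
The second inequality and (6) give $g(x,Py)\le2d_LT\,m\tau^{-k}$.

Put $h'(x,y)=h(x,Py)-2\beta(y)$. Then $h'\le\mathrm{Reg}$ and $h'\ge-4d_LT\,m\tau^{-k}\ge-\kappa$, so $h'\in\mathcal H_\kappa$. Finally,
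$$S(h')\ge S(h)-4d_LT\cdot T\beta(\bar y)\ge S(h)-1.\qquad∎$$

## 5. Proof of Theorem 3

The learner competes with a finite family of set-valued deviations. We then show that this family captures every form $h\le\mathrm{Reg}$ in every game.

We use spanner coordinates, so $\Delta_{d_L}\subseteq X\subseteq[-2,2]^{d_L}$. We count a single point as having one facet. The claimed bound is trivial unless $d_L,m\le T$, so assume this.

**Deviations.** Call a polytope $\Gamma\subseteq X\times X$ a *relation* if it projects onto all of the first factor. For a linear reward $r:X\to[0,1]$, put
$$f_\Gamma(x,r)=\min\{r(z)-r(x):(x,z)\in\Gamma\}\in[-1,1].$$
This function is convex and lower semicontinuous in $x$, and concave and continuous in $r$. It is nonpositive when $x$ maximizes $r$. By Sion's minimax theorem, for any finite nonnegative combination $F$ of such functions, some $x\in X$ satisfies $F(x,r)\le0$ for all $r$.

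Take a finite family of relations with weights $\pi_\Gamma\in(0,1)$ of total at most 1. We use the multi-rate Prod rule of [13]. Set
$$\eta_\Gamma=\min\Big\{\tfrac12,\sqrt{\ln(1/\pi_\Gamma)/T}\Big\},\qquad w_{t,\Gamma}=\pi_\Gamma\prod_{s<t}\big(1+\eta_\Gamma f_\Gamma(x_s,r_s)\big),$$
where $r_s=u(\cdot,y_s)$. Choose $x_t$ so that $\sum_\Gamma w_{t,\Gamma}\eta_\Gamma f_\Gamma(x_t,r)\le0$ for all $r$. The total weight never increases. Since $\ln(1+a)\ge a-a^2$ for $a\ge-1/2$,
$$\sum_tf_\Gamma(x_t,r_t)\le2\sqrt{T\ln(1/\pi_\Gamma)}.\tag{7}$$
(When $\eta_\Gamma=1/2$, the right side is at least $T$.) The learner plays $\tilde x_t=(1-1/T)x_t+x_0/T$, and $S$ refers to these actions.

**The family.** The following rounding is inspired by Rothvoß [14]. For each $1\le j\le m\le T$, put $N=2d_L+m$ and $\epsilon=1/(6md_LT)$. Take any $J\subseteq[N]$ of size $j$ and any matrix $A\in[-1,1]^{J\times J^c}$ whose entries are multiples of $\epsilon/(2N)$. Let $\Gamma_{J,A}$ be the projection to $(x,z)$ of
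$$\big\{q=(x,z,\lambda)\in X\times X\times[0,1]^m:\ \|q_J-Aq_{J^c}\|_\infty\le\epsilon\big\}.$$
Keep those that are relations, and divide weight $T^{-2}$ equally among them. There are at most $N^j(4N/\epsilon+1)^{j(N-j)}$ of them, so
$$\ln(1/\pi_\Gamma)=O\big(j(d_L+m-j)\log T\big).\tag{8}$$

**Choosing a relation for $h$.** Fix a game in which the cone over $Y$ is $\{y:s_i(y)\ge0,\ i\le m\}$, and fix $h\le\mathrm{Reg}$. For each vertex $x$ of $X$, the minimax theorem gives $z\in X$ with $u(z-x,y)\ge h(x,y)$ for all $y\in Y$. By Farkas' lemma, there is $\lambda\ge0$ with
$$u(z-x,\cdot)-h(x,\cdot)=\sum_i\lambda_is_i.\tag{9}$$

Subtracting an arbitrarily small multiple of $\sum_is_i(y)$ from $h$ makes all the $\lambda_i$ positive. It changes $S(h)$ arbitrarily little, so we may assume this has been done. Let $\mathcal P$ be the convex hull of the chosen triples $(x,z,\lambda)$. Rescale each $s_i$ so that $\max_{\mathcal P}\lambda_i=1$. Averaging maximizers gives a point $\bar q=(\bar x,\bar z,\bar\lambda)\in\mathcal P$ with every $\bar\lambda_i\ge1/m$.

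The $s_i$ span the dual space, so the solutions of (9) form a subspace $E\subset\mathbb R^N$ of codimension $d_O$. Choose a maximal minor of largest absolute value in its defining matrix. By Cramer's rule, $E=\{q:q_J=A^*q_{J^c}\}$, where $|J|=d_O$ and the entries of $A^*$ lie in $[-1,1]$.

Round $A^*$ toward zero to a grid matrix $A$. Then $\|(A-A^*)q_{J^c}\|_\infty\le\epsilon$ on $[-2,2]^N$. So $\Gamma=\Gamma_{J,A}$ contains the projection of $\mathcal P$, and it is a relation in our family.

**Claim.** *If $(x,z)\in\Gamma$ and $\tilde x=(1-1/T)x+x_0/T$, then $h(\tilde x,y)\le u(z-x,y)+4/T$ for all $y\in Y$.*

A witness $(x,z,\lambda)$ for $(x,z)\in\Gamma$ is within $2\epsilon$, in maximum norm, of some $q'=(x',z',\lambda')\in E$. Put $\theta=2m\epsilon=1/(3d_LT)$. Each coordinate of
$$\tilde x-(1-1/T)x'-\theta\bar x$$
differs from $1/(d_LT)$ by at most $2\epsilon+2\theta\le1/(d_LT)$. This vector therefore equals $\theta'x^\circ$ for some $x^\circ\in\Delta_{d_L}\subseteq X$ and $0\le\theta'\le2/T$. Lift $x^\circ$ to a point $q^\circ\in\mathcal P$.

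The point $(1-1/T)q'+\theta\bar q+\theta'q^\circ$ lies in $E$. Its first block is $\tilde x$, and its last block is at least $-2\epsilon+\theta/m=0$ in every coordinate. So (9) gives
$$\begin{aligned}h(\tilde x,y)&\le(1-1/T)\,u(z'-x',y)+\theta+\theta'\\&\le u(z-x,y)+1/T+4\epsilon d_L+\theta+\theta'\\&\le u(z-x,y)+4/T.\end{aligned}$$
Here we used that $u(\cdot,y)$ lies in $[0,1]$ on the basis vectors. This proves the claim.

The claim gives $S(h)\le\sum_tf_\Gamma(x_t,r_t)+4$. Lemma 5, (7) and (8) prove the first bound.

If $Y$ has $n$ vertices, it is a linear image of $\Delta_n$. Lift each $y_t$ to $\Delta_n$; the learner's observations do not change. A decomposition of the lifted profile maps to a decomposition of the original profile with the same regret. Apply the first bound with $m=d_O=n$. ∎

## 6. Lower bounds

### 6.1 The hard sequence

We construct rewards $r_t$ and test vectors $b_t$. The vector $b_t$ is independent of all earlier rewards, so the learner cannot correlate with it. Yet every best response to a mixture of the rewards correlates positively with the same mixture of the tests. The construction uses the dyadic factorization of the triangular matrix, familiar from private counting [15].

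Let $X=[-1,1]^d$, omitting the constant coordinate. In this section write
$$\|v\|=\frac1d\sum_i|v_i|,\qquad\langle v,x\rangle=\frac1d\sum_iv_ix_i,\qquad\mathrm{clip}(v)=\frac v{\max(1,\|v\|)}.$$
Thus $\max_{x\in X}\langle v,x\rangle=\|v\|$.

Put $\ell=\lceil\log_2T\rceil+1$ and $\theta=1/(2\ell)$. Among the dyadic intervals of $\{1,\dots,2^{\ell-1}\}$, let $\mathcal A_t$ consist of those containing $t$. Let $\mathcal D_t$ consist of the maximal ones contained in $\{t,\dots,2^{\ell-1}\}$, which partition this set. Then
$$|\mathcal A_t|=\ell,\qquad|\mathcal D_t|\le\ell,\qquad|\mathcal A_s\cap\mathcal D_t|=\mathbf 1[s\ge t].$$

Given vectors $g_I\in\mathbb R^d$ indexed by the dyadic intervals, define
$$\rho_t=\ell^{-1/2}\sum_{I\in\mathcal A_t}g_I,\qquad r_t=\mathrm{clip}(\rho_t),\qquad b_t=\ell^{-1/2}\sum_{I\in\mathcal D_t}g_I.$$
For $\lambda\in\Delta_T$, write $r_\lambda=\sum_t\lambda_tr_t$, and similarly $\rho_\lambda$ and $b_\lambda$. Put
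$$G=\min_{\lambda\in\Delta_T}\big(\|r_\lambda\|-\|r_\lambda-\theta b_\lambda\|\big).$$
Since $\|r_\lambda-\theta b_\lambda\|\ge\langle r_\lambda-\theta b_\lambda,x\rangle$, we have
$$\|r_\lambda\|-\langle r_\lambda,x\rangle\ge G-\theta\langle b_\lambda,x\rangle\qquad(x\in X,\ \lambda\in\Delta_T).\tag{10}$$
Define $G'$ in the same way, with each $b_t$ replaced by $\mathrm{clip}(b_t)$.

**Lemma 8.** *If $d\ge C\log^5T$, there are independent, symmetric, finitely valued random vectors $g_I$ with $\mathbb EG\ge\theta^2/4$ and $\mathbb EG'\ge\theta^2/4$.*

*Proof.* First take standard Gaussian vectors. In each coordinate, $\rho_\lambda$ and $b_\lambda$ have variance at most 1 and covariance
$$\frac1\ell\sum_{s\ge t}\lambda_s\lambda_t\ge\frac1{2\ell}=\theta.$$
So the variance of $\rho_\lambda-\theta b_\lambda$ is smaller than that of $\rho_\lambda$ by at least $\theta^2$. Its standard deviation is smaller by at least $\theta^2/2$. Therefore
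$$\mathbb E\|\rho_\lambda\|-\mathbb E\|\rho_\lambda-\theta b_\lambda\|\ge\sqrt{2/\pi}\,\theta^2/2>\theta^2/3.$$

Let $\xi_t$ be either $\rho_t$ or $\rho_t-\theta b_t$. The $d$ coordinate processes are independent and identically distributed. Symmetrization and the contraction principle [16] give, with independent signs $\epsilon_i$,
$$\mathbb E\sup_{\lambda\in\Delta_T}\big|\|\xi_\lambda\|-\mathbb E\|\xi_\lambda\|\big|\le4\,\mathbb E\max_t\Big|\frac1d\sum_i\epsilon_i\xi_{t,i}\Big|=O\Big(\sqrt{\tfrac{\log T}d}\Big).$$

Clipping moves a vector $v$ by $\max(\|v\|-1,0)$. Each of $\|\rho_t\|$ and $\|b_t\|$ has mean below 1 and is a $d^{-1/2}$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, the largest clipping displacement has expectation $O(\sqrt{\log T/d})$.

Hence $\mathbb EG$ and $\mathbb EG'$ are at least $\theta^2/3-O(\sqrt{\log T/d})$, which exceeds $\theta^2/4$ for large $C$.

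Finally, $G$ and $G'$ are Lipschitz functions of $(g_I)$. Replace each $g_I$ by an odd, finitely valued function of itself that is sufficiently close in $L^1$. ∎

Let $\omega=(g_I)_I$ and $\omega_t=(g_I:\min I\le t)$. The rewards $r_1,\dots,r_t$ are determined by $\omega_t$, while $b_t$ is symmetric and independent of $\omega_{t-1}$. If $x_t$ depends only on $\omega_{t-1}$ and the learner's own randomness, then
$$\mathbb E\langle b_t,x_t\rangle=\mathbb E\langle\mathrm{clip}(b_t),x_t\rangle=0.\tag{11}$$

### 6.2 Proof of Theorem 4

Draw $\omega$ as in Lemma 8. Let $Y=\Delta_T$ and $u(x,\lambda)=(1+\langle r_\lambda,x\rangle)/2$. In round $t$ the optimizer plays the $t$-th vertex. A game-agnostic learner has seen only $r_1,\dots,r_{t-1}$, so (11) applies.

By (10), the form $h(x,\lambda)=(G-\theta\langle b_\lambda,x\rangle)/2$ satisfies $h\le\mathrm{Reg}$. Thus
$$\mathbb E\,\mathrm{PSR}\ge\mathbb E\,S(h)\ge T\theta^2/8.$$

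For (b), give the optimizer the utility $v(x,\lambda)=-\sum_t\lambda_t\langle\mathrm{clip}(b_t),x\rangle$. Its expected total payoff is zero by (11). The version of (10) for $G'$ shows that $\mathrm{Stack}(v)\le-G'/\theta$. The expected gain over $T\,\mathrm{Stack}(v)$ is therefore at least $T\theta/4$.

In each case, some fixed $\omega$ does at least as well as the average. ∎

### 6.3 Proof of Theorem 2

We embed all outcomes $\omega$ in one low-dimensional game, without revealing the future to the learner. The nodes $\nu=(t,\omega_t)$ form a finite tree, and each $\omega$ selects a path of nodes at depths $1,\dots,T$. Write $r_\nu$ for the reward at $\nu$. Fix $\epsilon=\theta^2/24$.

**Step 1: encoding the tests.** We find vectors $s_\nu\in\mathbb R^{d+\ell}$ and matrices $B_\omega$ such that
$$\theta\,\|B_\omega s_{(t,\omega_t)}-b_t(\omega)\|\le\epsilon\qquad\text{for all }\omega,t.\tag{12}$$

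Let $F_t$ be the $d\times(d+\ell)$ matrix whose first $d$ columns form the identity. Its remaining columns list $\ell^{-1/2}g_I$ for $I\in\mathcal D_t$ in a fixed order, padded with zeros. Then $b_t=F_tc$, where $c$ has $d$ zeros followed by $\ell$ ones.

Every $I\in\mathcal D_{t-1}$ either belongs to $\mathcal D_t$ or starts at $t-1$. In the latter case, $g_I$ is determined by $\omega_{t-1}$, so it is a known combination of the identity columns. Hence $F_{t-1}=F_tA_t$ for a square matrix $A_t$ depending only on $t$ and $\omega_{t-1}$.

For all sufficiently small $\zeta>0$, the finitely many matrices $A_t'=A_t+\zeta\,\mathrm{Id}$ are invertible. Define
$$s_{(t,\omega_t)}=(A'_t\cdots A'_2)^{-1}c,\qquad B_\omega=F_TA'_T\cdots A'_2.$$
Then $B_\omega s_{(t,\omega_t)}=F_TA'_T\cdots A'_{t+1}c$, which tends to $F_tc=b_t$ as $\zeta\to0$. Fix $\zeta$ so that (12) holds, and put
$$M=2+\max_{\omega,\nu}\big(|G(\omega)|+\theta\|B_\omega s_\nu\|\big).$$

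**Step 2: selecting the path.** We find vectors $p_\nu\in\mathbb R^3$ and linear functionals $q_\omega$ such that
$$0\le q_\omega(p_\nu)\le\epsilon\ \text{ on the path of }\omega,\qquad q_\omega(p_\nu)\ge M\ \text{ off that path}.\tag{13}$$

Label the children of each node by distinct integers. For a node $\nu$ reached by labels $a_1,\dots,a_t$, put $\alpha_\nu=\sum_{j\le t}a_j\chi^j$, where $\chi>0$. Let $\alpha_\omega$ be the value at the leaf of $\omega$. As $\chi\to0$, the quantity $\chi^{-t}|\alpha_\omega-\alpha_\nu|$ tends to zero on the path and has lower limit at least 1 off it. So for small $\chi$, (13) holds with
$$p_\nu=\chi^{-2t}(1,\alpha_\nu,\alpha_\nu^2),\qquad q_\omega(p)=2M(\alpha_\omega^2p_1-2\alpha_\omega p_2+p_3).$$

**Step 3: the game.** Let $Y\subset\mathbb R^{2d+\ell+4}$ be the convex hull of the points $y_\nu=(1,r_\nu,s_\nu,p_\nu)$. For $y=(1,r,s,p)$, put $u(x,y)=(1+\langle r,x\rangle)/2$. This game does not depend on $\omega$.

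The optimizer draws $\omega$ and plays $y_{(t,\omega_t)}$ in round $t$. Everything the learner has seen before round $t$ is determined by $\omega_{t-1}$, so (11) applies. Define
$$h_\omega(x,y)=\tfrac12\big(G(\omega)-\epsilon-\theta\langle B_\omega s,x\rangle-q_\omega(p)\big).$$

On the convex hull of the on-path points, (10), (12) and (13) give $h_\omega\le\mathrm{Reg}$. On the convex hull of the other points, $h_\omega\le-1$. Every $y\in Y$ is a mixture $(1-a)y'+ay''$ of points from these two hulls. Deviating to a best response to $y'$ shows that
$$\mathrm{Reg}(x,y)\ge(1-a)\mathrm{Reg}(x,y')-a\ge h_\omega(x,y).$$
Thus $h_\omega\le\mathrm{Reg}$ on all of $X\times Y$. By Lemma 5 and (11)–(13),
$$\mathbb E\,\mathrm{PSR}\ge\mathbb E\,S(h_\omega)\ge\frac T2(\mathbb EG-3\epsilon)\ge\frac{T\theta^2}{16}.$$
Taking $d=\lceil C\log^5T\rceil$ completes the proof. ∎

Rescaling this game to the normalization of [1], with unit balls and bounded coefficients, loses only a factor $\mathrm{poly}(d)$. So no bound $\mathrm{poly}(d_L,d_O)\,T^{1-c}$ with $c>0$ holds in that normalization either.
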